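# Sliding Block Maxima Are Censored Independent Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference from the block maxima of a time series, including the circular block maxima bootstrap, rests on limit theorems in which the number of blocks tends to infinity. We prove a finite-sample alternative. The sliding block maxima of an absolutely regular series, with the indicators that a maximum is attained at the centre of its block, form a censored sample of independent variables, up to an explicit error in total variation. Under geometric mixing, the error is of order $n\exp(-c\sqrt r)$ for sample size $n$ and block size $r$. Under polynomial mixing, the required block size is optimal up to logarithms. The result holds at all high levels simultaneously, needs neither stationarity nor a domain of attraction, and extends to random fields. It yields confidence intervals for return levels under arbitrary seasonality, and for probability ratios under a trend, with coverage bounds for any number of years. It also yields a declustering rule that reduces the extremes of a stationary series to those of an IID sample from one fixed law, so that bootstrap methods for IID extremes carry over together with their accuracy.

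*Keywords.* Censoring; Declustering; Phantom Distribution Function; Rényi Representation; Sliding Block Maxima; Total Variation.

*MSC subject classifications.* Primary 62G32, 60G70; Secondary 62F40, 62G15, 60G55.

## 1 Introduction

The block maxima method estimates return levels and related quantities from the maxima of a time series over stretches of successive observations. Overlapping blocks give smaller variances than disjoint ones (Bücher and Segers, 2018; Zou et al., 2021; Bücher and Zanger, 2023), and Bücher and Staud (2026) construct a consistent bootstrap for the resulting estimators. Like the likelihood theory of Carl et al. (2025), their guarantee is of first order and requires the number of blocks to tend to infinity. In their simulations with fifty years of data, return level intervals must be widened by a factor of about two to reach the nominal coverage. They leave trends, seasonality and a further analysis of this correction to future work.

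For independent observations, an exact distribution theory is available through the representation of Rényi (1953). The goal of this paper is to provide one under serial dependence. Let $M_t$ be the maximum over the block of size $r=2L+1$ centred at $t$. Let $\Delta_t$ indicate that this maximum is first attained at $t$, and let $U_1,\dots,U_n$ be auxiliary IID uniform variables. We show that, for every stationary series with continuous margins, there is a distribution function $H$ such that

$$
d_{TV}\Big(\big(H(M_t)\,U_t^{1-\Delta_t}\big)_{t=1}^n,\ (U_t)_{t=1}^n\Big)\le n\big\{23h\sqrt{\beta(\ell)}+3e^{-h/3}\big\} \tag{1.1}
$$

whenever $(2h+1)\ell\le L$. Here $\beta$ is the coefficient of absolute regularity. Thus the sliding block maxima behave like an IID sample from $H$ whose $t$-th member equals $M_t$ if $\Delta_t=1$, and is otherwise known only to lie below $M_t$.

Our main result, Theorem 3.2, is considerably more general. It covers non-stationary and multivariate series, and it shows that the censoring is non-informative, so that one may work with risk sets as in survival analysis. This gives finite-sample confidence intervals for return levels and for the probability ratios of extreme event attribution. It also lets us select, from a stationary series, observations that are distributed like the largest values of an IID sample of size $(1-o(1))n$. Under geometric mixing this works for $o(n/\log^3n)$ values, with an error smaller than every power of $1/n$.

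Clusters of extremes have long been known to be asymptotically Poisson (Hsing et al., 1988), which motivates the usual declustering methods (Tawn, 1988; Davison and Smith, 1990). Total variation bounds were given by Arratia et al. (1989) and Barbour et al. (2002). For the process of $K$ clusters with their dates, bounds of this type contain a term of order $K^2L/n$. That term is unavoidable, because declustered events are never close to each other whereas Poisson points sometimes are. We remove it by accounting for the time that is blocked by higher observations. A related adjustment at a single threshold appears in the gap model of Süveges and Davison (2010).

Independent maxima can also be obtained by leaving gaps between blocks (Berbee, 1979), but their law depends on the block length and contains an edge effect. Regenerative processes have exactly independent cycle maxima (Rootzén, 1988). For general mixing sequences, an IID "phantom" sequence is known to reproduce the asymptotic law of the maximum (O'Brien, 1987; Doukhan et al., 2015). For finitely dependent sequences, Haiman (1987, 1999) studied records and obtained very accurate expansions for the law of the maximum; see also Amărioarei (2012). Our key estimate combines his inclusion–exclusion device with the exchange of two independent copies, familiar from correlation inequalities (Ginibre, 1970). The step from this estimate to total variation adapts the compensator bounds of Brown (1983) and Kabanov et al. (1983), and the time change theorem in the form of Brown and Nair (1988).

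Section 2 contains the assumptions and the basic objects, and Section 3 the representation. Declustering and the bootstrap are treated in Section 4, and confidence intervals in Section 5. Section 6 concludes. Proofs are given in Section A, with auxiliary results in Section B. Throughout, $d_{TV}(P,Q)=\sup_A|P(A)-Q(A)|$, and $\Pi_\mu$ denotes a Poisson process with intensity measure $\mu$.

## 2 Mathematical preliminaries

### 2.1 Basic model assumptions

Let $(X_t)_{t\in\mathbb Z}$ take values in a Borel space $\mathbb X$, let $s:\mathbb X\to\mathbb R$ be measurable, and call $\xi_t=s(X_t)$ the *score*. For univariate data, $s(x)=x$. For multivariate data, $s$ may be a norm. We write $M(J)=\max_{t\in J}\xi_t$. Stationarity is assumed only where stated. The series is *periodic* with period $b$ if its law is invariant under the shift by $b$.

Let $\beta(\ell)$ be the supremum over $j$ of the total variation distance between the joint law of $(X_t)_{t\le j}$ and $(X_t)_{t\ge j+\ell}$ and the product of their laws. By induction, $k$ successive groups of observations at distances of at least $\ell$ are within $(k-1)\beta(\ell)$ of independent copies.

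**Condition 2.1 (Continuity).** Every $\xi_t$ has a continuous distribution function.

Ties between scores at different times are allowed. Fix $L\in\mathbb N$ and $r=2L+1$. We observe $X_{1-L},\dots,X_{n+L}$ and call $1,\dots,n$ the *sites*. Put

$$W_t=\{t-L,\dots,t+L\},\qquad M_t=M(W_t),\qquad F_t(x)=\mathbb P(M_t\le x).$$

**Condition 2.2 (Block size and threshold).** The integers $h,\ell\ge1$ satisfy $(2h+1)\ell\le L$, and the threshold $u$ satisfies $q:=\min_{1\le t\le n}F_t(u)>0$.

Let $p$ be the largest value of $\mathbb P(M(J)>u)$ over intervals $J$ of $\ell$ observed times. Our basic error term is

$$
\varepsilon=\frac{\lceil n/\ell\rceil}{q}\Big\{74h^2\beta(\ell)+2(2p)^{h+1}\Big\}. \tag{2.1}
$$

If $q\ge3/4$, then $p\le1/4$. For $n\ge L$, the best choice of $h$ and $\ell$ then gives

$$
\varepsilon\le200\,n\,\omega(L),\qquad \omega(L):=\min_{(2h+1)\ell\le L}\frac{h^2\beta(\ell)+2^{-h}}{\ell}. \tag{2.2}
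$$

If $\beta$ decays geometrically, taking $h\asymp\ell$ shows that $\omega(L)=O(e^{-c\sqrt L})$. If $\beta(\ell)=O(\ell^{-a})$, taking $h\asymp\log L$ shows that $\omega(L)=O(L^{-a-1}\log^{a+3}L)$. The procedures in Sections 4 and 5 do not use $h$, $\ell$ or $u$, which enter only their error bounds.

### 2.2 Peaks and their intensities

A site $t$ is a *peak*, written $\Delta_t=1$, if it is the first time in $W_t$ at which $M_t$ is attained. Otherwise $\Delta_t=0$. Distinct peaks are more than $L$ apart. A site is *at risk at level $x$* if $M_t\le x$. On $\{z:F_t(s(z))>0\}$, define the *peak intensity* and its associated functions by

$$
\lambda_t(dz)=\frac{\mathbb P(X_t\in dz,\ \Delta_t=1)}{F_t(s(z))},\qquad \Lambda_t(x)=\lambda_t(s>x),\qquad H_t(x)=e^{-\Lambda_t(x)}. \tag{2.3}
$$

The function $\Lambda_t$ is finite and continuous where $F_t>0$, and it vanishes at infinity.

**Example 2.3.** (i) For independent observations, $H_t$ agrees with the distribution function of $\xi_t$ where $F_t>0$.

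(ii) Let $X_t=\max(\varrho X_{t-1},\sigma_t\zeta_t)$, with $\varrho\in[0,1)$, IID unit Fréchet variables $\zeta_t$ and bounded $\sigma_t>0$. For constant $\sigma_t$, this is the ARMAX model used by Bücher and Staud (2026). Up to null sets, $t$ is a peak of height $x$ exactly when $\sigma_t\zeta_t=x$, $X_{t-L}\le x$, and $\sigma_v\zeta_v\le x$ for all other $v\in(t-L,t+L]$. Hence $\Lambda_t(x)=\sigma_t/x$ for every $L$.

The next result relates the functions $H_t$ to the law of block maxima.

**Proposition 2.4.** *Assume Conditions 2.1 and 2.2. Let $x\ge u$, and let $J=[i,j]\subset[1,n]$ contain at least $2L$ sites.*

*(a) If $J^-$ and $J^+$ are the first and last $L$ sites of $J$, then*

$$\Big|\mathbb P(M(J)\le x)-\prod_{t\in J}H_t(x)\Big|\le\varepsilon+\frac{\mathbb P(M(J^-)>x)+\mathbb P(M(J^+)>x)}q .$$

*(b) If the series has period $b$ and $j+b\le n$, then $G=\prod_{d=1}^bH_d$ satisfies*

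$$\big|\mathbb P(M([i,j+b])\le x)-\mathbb P(M([i,j])\le x)\,G(x)\big|\le2\varepsilon .$$

Think of $b$ as a year. By (b), $1-G(x)$ is the probability that $x$ is exceeded during a year that follows a spell without exceedances. By (a), $G$ differs from the unconditional law of the annual maximum by an edge effect at the turn of the year. We define return levels as quantiles of $G$.

## 3 The censored sample of sliding block maxima

The key fact is that a site at risk produces a peak at rate $\lambda_t$, almost regardless of what happens outside its block. This is an approximate form of the equation by which Mecke (1967) characterized Poisson processes. Write $O_t=(X_v)_{v\notin W_t}$.

**Proposition 3.1 (Approximate Mecke equation).** *Assume Conditions 2.1 and 2.2. For all measurable functions $g_t$ with $|g_t|\le1$,*

$$
\bigg|\,\mathbb E\sum_{t=1}^n\Delta_t\mathbf 1(\xi_t>u)\,g_t(X_t,O_t)-\mathbb E\sum_{t=1}^n\int_{s(z)>u}\mathbf 1(M_t\le s(z))\,g_t(z,O_t)\,\lambda_t(dz)\bigg|\le\varepsilon_0,
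$$

*where $\varepsilon_0$ is (2.1) with $72$ in place of $74$.*

We now read the sample from the top down. Let $\mathcal E_x$ be the list of observations with score strictly above $x$, together with their dates. Let $\mathbb Y$ be a Borel space. A *labelling rule* either discards a pair $(t,z)$ or assigns it a label $\pi_t(z)\in\mathbb Y$, as a measurable function of $(t,z,\mathcal E_{s(z)})$. It may therefore use all higher observations, including the current risk set. For $A\subset\mathbb Y$, put

$$
N(A)=\sum_{t=1}^n\Delta_t\mathbf 1\big(\xi_t>u,\ \pi_t(X_t)\in A\big),\qquad
\nu(A)=\sum_{t=1}^n\lambda_t\big(z:s(z)>u,\ s(z)\ge M_t,\ \pi_t(z)\in A\big).
$$

Thus $N$ collects the labels of the peaks, and the random measure $\nu$ is the intensity that was at risk.

**Theorem 3.2 (Representation).** *Assume Conditions 2.1 and 2.2. Consider a labelling rule and a non-random $\sigma$-finite measure $\mu$ on $\mathbb Y$ such that $\nu\le\mu$ for every outcome. Given the data, let $N'$ be a Poisson process with intensity $\mu-\nu$. Then*

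$$d_{TV}(N+N',\ \Pi_\mu)\le\varepsilon .$$

The auxiliary process $N'$ fills in what was censored. Its points are not needed for the confidence intervals below. Let $Z_1\ge Z_2\ge\dots$ be the scores of the peaks, with $Z_i=-\infty$ if there are fewer than $i$ peaks. Let $\Gamma_1<\Gamma_2<\dots$ be the arrival times of a unit Poisson process, and let $U_1,U_2,\dots$ be IID uniform variables independent of the data.

**Corollary 3.3.** *Assume Condition 2.1.*

*(a) (Censoring.) Under Condition 2.2, the vector with entries*

$$V_t=H_t(M_t\vee u)\,U_t^{\,1-\Delta_t\mathbf 1(M_t>u)},\qquad t=1,\dots,n,$$

*is within $\varepsilon$, in total variation, of $n$ IID uniform variables.*

*(b) (All levels.) For a stationary series, (1.1) holds with $H=H_1$ whenever $(2h+1)\ell\le L$.*

*(c) (Rényi representation.) Under Condition 2.2, let $\Gamma(x)=\sum_{t=1}^n\Lambda_t(M_t\vee x)$. For every $K$,*

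$$d_{TV}\big((\Gamma(Z_i))_{i\le K},\ (\Gamma_i)_{i\le K}\big)\le\varepsilon+\mathbb P(Z_K\le u).$$

For IID data and $L=0$, the statistic in (c) is the classical sum of normalized exponential spacings.

Under polynomial mixing of order $a$, the bound (2.2) tends to zero once $r$ exceeds $n^{1/(a+1)}$ by a suitable power of $\log n$. This exponent cannot be lowered.

**Proposition 3.4 (Sharpness).** *For every $a>0$, there is a stationary series satisfying Condition 2.1 with $\beta(\ell)=O(\ell^{-a})$ and the following property. If $r=o(n^{1/(a+1)}/\log n)$ and $F_1(u)=3/4$, then the distance in Corollary 3.3(a) tends to one.*

The representation does not depend on the ordering of time. For a field $(X_t)_{t\in\mathbb Z^D}$, take any $n$ sites, put $W_t=t+\{-L,\dots,L\}^D$, and break ties lexicographically. Now let $\beta(\ell)$ be the largest coefficient of absolute regularity between the observations in a subset of a block and all observations at sup-distance at least $\ell$ from that subset. Let $p$ be the largest probability that a cube of side $\ell$ within a block contains a score above $u$.

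**Theorem 3.5 (Random fields).** *There are constants $p_D,C_D>0$, depending only on $D$, such that the following holds. If Condition 2.1 is met, $q>0$, $p\le p_D$ and $(h+1)\ell\le L$, then Theorem 3.2 and Corollary 3.3(a),(c) hold with*

$$\varepsilon=nq^{-1}\big\{C_D^{\,h}\beta(\ell)+2^{1-h}\big\}.$$

## 4 Bootstrapping the declustered series

Let the series have period $b\ge1$, and let $n=mb$. Write $t=(y-1)b+d$, with *year* $y$ and *calendar day* $d\in\{1,\dots,b\}$. Fix $m'\le m$ and put $n'=m'b$.

The idea is to cut out the neighbourhoods of higher observations and close the gaps, separately for each calendar day. For a peak $t$ on day $d$, let $j$ be the number of sites $v\le t$ on day $d$ that are at risk at level $\xi_t$. The peak is *kept* if $j\le m'$, and it then receives the *new date* $(j-1)b+d$. In the *declustered series* $Y_1,\dots,Y_{n'}$, the entry $Y_v$ is the highest kept peak with new date $v$. If there is none, the entry is empty and has score $-\infty$.

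There is a *shortage at level $x$* if, on some calendar day, fewer than $m'$ sites are at risk at that level. A shortage is visible in the data.

**Theorem 4.1 (Declustering).** *Assume Conditions 2.1 and 2.2 and periodicity. The kept peaks above $u$, with their new dates, are within total variation distance*

$$\varepsilon+\mathbb P(\text{shortage at }u)$$

*of a Poisson process with intensity $\lambda_v$ on $\{s>u\}$ at each date $v\le n'$. In particular, above $u$, the scores of $Y_1,\dots,Y_{n'}$ are within this distance of independent variables with distribution functions $H_1,\dots,H_{n'}$.*

The intensities in this theorem depend on $L$, whereas results for IID data concern a fixed law. For stationary series, where we take $b=1$, the dependence can be removed. For $L\ge4$, put $\bar\omega(L)=\sum_{j:\,2^j>L/2}\omega(2^j)$. The rates given after (2.2) also hold for $\bar\omega$.

**Theorem 4.2 (Reduction to an IID sample).** *Let the series be stationary, with Condition 2.1 and $\beta(\ell)\to0$. There is a probability law $Q$ on $\mathbb X$, depending only on $s$ and the law of the series, with the following properties. Let $n\ge1$, $L\ge4$, $\eta\in(0,1/4]$ and $n'=\lfloor(1-2\eta)n\rfloor$. Let $\tilde Y_1,\dots,\tilde Y_{n'}$ be IID with law $Q$. For universal constants $C,c>0$, put*

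$$\varepsilon^*=C\big\{n\bar\omega(L)+e^{-c\eta n/r}\big\}.$$

*(a) For $K\le\eta n/(50r)$, the $K$ highest entries of $Y$ and of $\tilde Y$, with their dates, are within $\varepsilon^*$ in total variation.*

*(b) For every block size $w$, the samples of sliding block maxima of the scores of $Y$ and of $\tilde Y$ are within $\varepsilon^*+ne^{-\eta w/(6r)}$ in total variation.*

*(c) If $L\bar\omega(L)\to0$ as $L\to\infty$, the distribution function $\tilde H$ of $s(\tilde Y_1)$ satisfies*

$$\sup_x\big|\mathbb P(M([1,k])\le x)-\tilde H(x)^k\big|\to0\qquad(k\to\infty).$$

Under geometric mixing, take $L=\lceil\log^3n\rceil$. For every $K=o(n/\log^3n)$, one can choose $\eta\to0$ so that (a) applies and $\varepsilon^*=O(n^{-A})$ for all $A$. Under polynomial mixing of order $a$, one obtains $\varepsilon^*\to0$ and $n'/n\to1$ for $K=O(n^\kappa)$ with any $\kappa<a/(a+1)$. No extremal index or anti-clustering condition is needed.

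**Remark 4.3 (The bootstrap).** Total variation does not increase under randomized transformations. Consider any confidence set, test or data-driven tuning rule computed from the statistic in (a) or (b), with any amount of resampling. Its error probabilities differ from those for IID data from $Q$ by at most the stated bound. This transfers accuracy as well as consistency.

By (c), if the maxima of the series have an extreme value limit, then $\tilde H$ lies in the same domain of attraction with the same norming constants. Results for IID data on these statistics, such as those of Dombry and Ferreira (2019) or de Haan and Zhou (2024), therefore apply to the declustered series, with their tail conditions imposed on $\tilde H$.

## 5 Application: confidence intervals for return levels and probability ratios

In this section the series is univariate, $n=mb$, and Conditions 2.1 and 2.2 are in force. The block size $r$ is meant to exceed the duration of a cluster and to be short compared with the year $b$. Nothing is assumed to tend to infinity.

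### 5.1 Return levels under arbitrary seasonality

Let the series have period $b$, and put $\Lambda=\sum_{d=1}^b\Lambda_d=-\log G$. The return level $\mathrm{RL}(T)$ solves $\Lambda(x)=c_T$, where $c_T=-\log(1-1/T)$. We assume $c_T<\Lambda(u)$.

Fix $K\ge2$, and let $Z_1^\circ\ge Z_2^\circ\ge\dots$ be the kept peaks of Section 4. If there are fewer than $K$ of them, or if there is a shortage at level $Z_K^\circ$, the procedure *abstains* and reports the whole real line. Put

$$\varepsilon'=\varepsilon+\mathbb P\big(\Gamma_K\ge m'\Lambda(u)\big).$$

The last term is at most $e^{-m'\Lambda(u)/8}$ when $K\le m'\Lambda(u)/2$.

**Theorem 5.1.** *(a) The variables $\Gamma_i$ can be coupled with the data so that, outside an event of probability at most $\varepsilon'$, either the procedure abstains or*

$$Z_i^\circ>u\quad\text{and}\quad m'\Lambda(Z_i^\circ)=\Gamma_i,\qquad i=1,\dots,K. \tag{5.1}$$

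*The probability of abstaining is at most $\varepsilon'+\mathbb P(\text{shortage at }u)$.*

*(b) For $i<j\le K$, the interval $[Z_j^\circ,Z_i^\circ]$ covers $\mathrm{RL}(T)$ with probability at least*

$$\mathbb P(\Gamma_i<m'c_T<\Gamma_j)-\varepsilon'.$$

*(c) Suppose that $u>0$ and that, for some $0<\gamma_-\le\gamma_+<\infty$,*

$$\gamma_-\le\frac{\log(x'/x)}{\log\{\Lambda(x)/\Lambda(x')\}}\le\gamma_+\qquad(u\le x<x').$$

*Let $\hat\gamma=(K-1)^{-1}\sum_{i<K}\log(Z_i^\circ/Z_K^\circ)$. Let $w_-$ and $w_+$ be the $\alpha/2$ and $1-\alpha/2$ quantiles of*

$$R=(K-1)\log\{\Gamma_K/(m'c_T)\}\big/\Gamma'_{K-1},$$

*where $\Gamma'_{K-1}$ is an independent copy of $\Gamma_{K-1}$. Then $[Z_K^\circ e^{\hat\gamma w_-},Z_K^\circ e^{\hat\gamma w_+}]$ covers $\mathrm{RL}(T)$ with probability at least*

$$1-\alpha-\varepsilon'-\sqrt K\log(\gamma_+/\gamma_-).$$

Part (b) makes no assumption on the tail. Part (c) uses the extrapolation of Weissman (1978), and its bound is uniform in $T$, however large.

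If $G$ is a generalized extreme value distribution above $u$, with any shape parameter, then (5.1) is exactly the classical model for the $K$ largest values in $m'$ years. Every confidence set that is valid in that model retains its level up to $\varepsilon'$. Examples are sets obtained by inverting Monte Carlo tests; see Müller and Wang (2017) for constructions in the IID case. No size correction fitted to a time series model is involved.

### 5.2 Probability ratios under a trend

We now drop periodicity. Let $c_1,\dots,c_m$ be known annual covariates, such as global mean temperatures, and assume that

$$
\Lambda_t(x)=e^{\vartheta c_y}\Lambda_{0,d}(x),\qquad x\ge u,\quad t=(y-1)b+d, \tag{5.2}
$$

with arbitrary unknown functions $\Lambda_{0,d}$. This is a seasonal version of the proportional tails model of Einmahl et al. (2016). It holds exactly in Example 2.3(ii) with $\sigma_t=e^{\vartheta c_y}\sigma_{0,d}$. The ratio of the exceedance rates in years $y$ and $y'$ is $e^{\vartheta(c_y-c_{y'})}$ at every level, which for rare events is the probability ratio used in attribution.

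Suppose that the $i$-th highest peak $Z_i$ occurs in year $y_i$. Let $R_i$ be the set of years in which the same calendar day is at risk at level $Z_i$. In the spirit of Cox (1972), define

$$
P_i(\theta)=\frac{\sum_{y\in R_i}e^{\theta c_y}\{\mathbf 1(c_y<c_{y_i})+U_i\mathbf 1(c_y=c_{y_i})\}}{\sum_{y\in R_i}e^{\theta c_y}},\qquad
S(\theta)=\frac1{\sqrt K}\sum_{i=1}^K\Phi^{-1}(P_i(\theta)),
$$

where $\Phi$ is the standard normal distribution function. If there are fewer than $K$ peaks, put $S=0$.

**Theorem 5.2.** *Under (5.2), the set $\mathrm{CI}=\{\theta:|S(\theta)|\le\Phi^{-1}(1-\alpha/2)\}$ is an interval, and*

$$\big|\mathbb P(\vartheta\in\mathrm{CI})-(1-\alpha)\big|\le\varepsilon+\mathbb P(Z_K\le u).$$

The seasonal cycle, the shape of the tail and the structure of the clusters are unrestricted, and none of them is estimated. The covariate may vary arbitrarily from year to year.

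## 6 Conclusion

Read from the top down, the sliding block maxima of a mixing series are a censored independent sample. This replaces asymptotic normality by a finite-sample distribution theory that covers trends and seasonality, and it reduces the bootstrap for stationary extremes to the IID case.

Some limitations remain. We use absolute regularity, which is stronger than the strong mixing assumed by Bücher and Staud (2026). The constants are explicit but not optimized, and we report no numerical study. The radius $L$ must be large compared with the range of dependence, and its data-driven choice is open. Finally, the representation removes the error caused by serial dependence. It does not remove the error of a misspecified tail or trend model, as the last term in Theorem 5.1(c) illustrates.

## A Proofs

**Proof of Proposition 3.1.** Write $\beta=\beta(\ell)$. Let $X'$ be an independent copy of the series, and mark its functionals by a prime.

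*Step 1: two copies.* We have $\mathbb P(M_t'\le\xi_t\mid X)=F_t(\xi_t)$. Using this in the first expectation and (2.3) in the second, their difference equals

$$
\mathbb E\sum_{t=1}^n\frac{\Delta_t\mathbf 1(\xi_t>u,\ M_t'\le\xi_t)}{F_t(\xi_t)}\big\{g_t(X_t,O_t)-g_t(X_t,O_t')\big\}. \tag{A.1}
$$

Split the sites into $\lceil n/\ell\rceil$ intervals of length at most $\ell$, and fix one of them, $I_0$. Let $I_1,\dots,I_{2h}$ be the successive intervals of length $\ell$ to its right, and $I_{-1},\dots,I_{-2h}$ those to its left. The union $I=\bigcup_{|j|\le2h}I_j$ lies in $W_t$ for every $t\in I_0$. In particular, only the first maximizer $\tau$ of the scores in $I_0$ can be a peak in $I_0$.

For $v\notin I_0$, define

$$
\chi_v=\begin{cases}\mathbf 1(\xi_v\vee\xi_v'\ge\xi_\tau),&v<\tau,\\ \mathbf 1(\xi_v\vee\xi_v'>\xi_\tau),&v>\tau,\end{cases}
\qquad C_j=\max_{v\in I_j}\chi_v .
$$

Since $\xi_v'$ has no atom above $u$, the contribution of $I_0$ to (A.1) is $\mathbb E[AP^-P^+B]$, where

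$$
A=\frac{\mathbf 1(\xi_\tau>u,\ M'(I_0)\le\xi_\tau)}{F_\tau(\xi_\tau)},\qquad P^\pm=\prod_{j=1}^{2h}(1-C_{\pm j}),
$$

$$
B=\big\{g_\tau(X_\tau,O_\tau)-g_\tau(X_\tau,O_\tau')\big\}\prod_{v\in W_\tau\setminus I}(1-\chi_v).
$$

Note that $|AB|\le2/q$.

*Step 2: expansion.* Expanding one factor at a time gives $P^+=S^++R^+$, with

$$
S^+=\sum_{j=1}^{2h}(-1)^{j-1}\prod_{i=1}^{j-1}C_i\prod_{i=j+1}^{2h}(1-C_i),\qquad R^+=\prod_{i=1}^{2h}C_i .
$$

Likewise $P^-=S^-+R^-$. Since $|S^+|=|P^+-R^+|\le1$,

$$|P^+P^--S^+S^-|=|R^+P^-+S^+R^-|\le R^++R^-.$$

*Step 3: exchange.* The product $AS^-S^+B$ is a sum of $4h^2$ terms. The term indexed by $(j',j)$ involves no observation in $I_{-j'}$ or $I_j$. These two holes divide the time axis into three stretches.

Suppose that the stretches were independent in each copy. Exchanging $X$ and $X'$ on the two outer stretches would then preserve the joint law. The exchange leaves $\tau$, $X_\tau$, $A$ and all $\chi_v$ unchanged, and it interchanges $O_\tau$ and $O_\tau'$. So it changes the sign of the term, whose expectation would be zero.

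The true law is within $4\beta$ of the law with independent stretches. Each term therefore has expectation at most $2\cdot(2/q)\cdot4\beta$ in absolute value, and

$$|\mathbb E[AS^-S^+B]|\le64h^2\beta/q.$$

*Step 4: remainder.* If $AR^+\neq0$, then $M(I_0)>u$, and each of $I_2,I_4,\dots,I_{2h}$ contains a score above $u$ in one of the copies. The pair $(X,X')$ has mixing coefficient at most $2\beta$, so this event has probability at most $p(2p)^h+2h\beta$. The same holds for $R^-$. The contribution of $I_0$ is thus at most

$$q^{-1}\big\{64h^2\beta+8h\beta+4p(2p)^h\big\}\le q^{-1}\big\{72h^2\beta+2(2p)^{h+1}\big\}.$$

Summing over the intervals proves the claim. ∎

The proof uses Condition 2.1 only above $u$. It therefore remains valid if the observations outside a fixed interval are replaced by a constant with score $-\infty$.

**Proof of Theorem 3.2.** Fix a measurable function $f$ of point configurations with values in $[0,1]$. Put

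$$\Psi(N,\kappa)=\mathbb Ef(N+\Pi_\kappa),\qquad D_y\Psi(N,\kappa)=\Psi(N+\delta_y,\kappa)-\Psi(N,\kappa),$$

where the expectation is over $\Pi_\kappa$ only. Let $\rho$ be a finite measure with total mass $|\rho|$. Conditioning on the number of points of $\Pi_\rho$ gives

$$
\Psi(N,\kappa+\rho)-\Psi(N,\kappa)=\int D_y\Psi(N,\kappa)\,\rho(dy)+O(|\rho|^2), \tag{A.2}
$$

with an absolute constant. Moreover, the left-hand side is at most $|\rho|$ in absolute value.

For $x\ge u$, define $N_x$ and $\nu_x$ like $N$ and $\nu$, with $x$ in place of $u$. Both are functions of $(x,\mathcal E_x)$. Let $\psi(x)=\Psi(N_x,\mu-\nu_x)$. Then $\psi(\infty)=\mathbb Ef(\Pi_\mu)$ and $\mathbb E\psi(u)=\mathbb Ef(N+N')$. Define

$$\tilde g_t(z)=D_{\pi_t(z)}\Psi\big(N_{s(z)},\mu-\nu_{s(z)}\big),$$

with $\tilde g_t(z)=0$ for discarded pairs. This is a function of $(t,z,\mathcal E_{s(z)})$, bounded by one. On $\{M_t\le s(z)\}$, no observation in $W_t$ belongs to $\mathcal E_{s(z)}$. On this event, therefore, $\tilde g_t(z)=g_t(z,O_t)$ for a function $g_t$ as in Proposition 3.1. This includes the case $\Delta_t=1$, $z=X_t$.

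Let $x$ decrease from $\infty$ to $u$. Suppose that $N_x=N_{x'}$ with $x<x'$, and put $\rho=\nu_x-\nu_{x'}$. By (A.2) and the bound following it,

$$
\psi(x)-\psi(x')=-\sum_t\int_{x<s(z)\le x'}\mathbf 1(M_t\le s(z))\,\tilde g_t(z)\,\lambda_t(dz)+O(|\rho|^2).
$$

Here $|\rho|\le\sum_t\{\Lambda_t(x)-\Lambda_t(x')\}$. The $\Lambda_t$ are continuous and bounded on $[u,\infty)$, so the remainders vanish under refinement of the partition.

At the level of a single peak $t$, the function $\psi$ jumps by $\tilde g_t(X_t)$. If $k$ peaks share a level, add their points one at a time. The jump then differs from the sum of their values $\tilde g_t(X_t)$ by at most $2(k-1)$. Consequently,

$$
\bigg|\psi(u)-\psi(\infty)-\sum_t\Delta_t\mathbf 1(\xi_t>u)\tilde g_t(X_t)+\sum_t\int_{s(z)>u}\mathbf 1(M_t\le s(z))\tilde g_t(z)\lambda_t(dz)\bigg|\le2N_{\rm tie},
$$

where $N_{\rm tie}$ counts the peaks above $u$ that are tied with a later peak.

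An interval $I_0$ from the previous proof contains at most one such peak. If it contains one, then $M(I_0)$ equals a score observed at least $\ell$ steps after the end of $I_0$. Under independence this event is null, so its probability is at most $\beta(\ell)$. Hence $\mathbb EN_{\rm tie}\le\lceil n/\ell\rceil\beta(\ell)$. Taking expectations and applying Proposition 3.1 gives

$$|\mathbb Ef(N+N')-\mathbb Ef(\Pi_\mu)|\le\varepsilon_0+2\lceil n/\ell\rceil\beta(\ell)\le\varepsilon. \qquad ∎$$

**Proof of Proposition 2.4.** Replace the observations outside $J$ by a constant with score $-\infty$. This does not increase $\beta$ or $p$, and does not decrease $q$. Let $\Lambda_t^J$ be the functions (2.3) of the new series. Put $\Lambda^J=\sum_{t\in J}\Lambda_t^J$ and $F_J(y)=\mathbb P(M(J)\le y)$.

Apply Proposition 3.1 with $g_t(z,O_t)$ equal to $\mathbf 1(s(z)>x)\,e^{\Lambda^J(s(z))-\Lambda^J(x)}$, multiplied by the indicator that the scores in $J\setminus W_t$ are below $s(z)$ to the left of $t$ and at most $s(z)$ to its right. The difference of the two expectations is

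$$\int_x^\infty e^{\Lambda^J(y)-\Lambda^J(x)}\big\{dF_J(y)+F_J(y)\,d\Lambda^J(y)\big\}=e^{-\Lambda^J(x)}-F_J(x).$$

Hence

$$|F_J(x)-e^{-\Lambda^J(x)}|\le\varepsilon. \tag{A.3}$$

For $t\in J\setminus(J^-\cup J^+)$ we have $\Lambda_t^J=\Lambda_t$. The set $J^-$ contains at most one peak of either series. Therefore both $\sum_{t\in J^-}\Lambda_t^J(x)$ and $\sum_{t\in J^-}\Lambda_t(x)$ lie in $[0,\mathbb P(M(J^-)>x)/q]$, and similarly for $J^+$. This proves (a).

Extending $J$ by $b$ sites leaves the sum over $J^-$ unchanged. By periodicity, it also leaves the sum over the last $L$ sites unchanged. Thus $\Lambda^{[i,j+b]}=\Lambda^{[i,j]}-\log G$, and two applications of (A.3) prove (b). ∎

**Proof of Corollary 3.3.** (a) Use the labels $\pi_t(z)=(t,\Lambda_t(s(z)))$, and let $\mu$ be Lebesgue measure on $\{1,\dots,n\}\times[0,\infty)$. By continuity of $\Lambda_t$, the measure $\nu$ is Lebesgue measure on $\bigcup_t\{t\}\times[0,\Lambda_t(M_t\vee u)]$.

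If $t$ is a peak above $u$, the first point of $N+N'$ on line $t$ is $\Lambda_t(M_t)$. Otherwise it is $\Lambda_t(M_t\vee u)$ plus an independent standard exponential variable. These first points are thus jointly distributed as $(-\log V_t)_t$. The first points of $\Pi_\mu$ are IID standard exponential.

(b) Put $\beta=\beta(\ell)$ and $q=\max\{4h\sqrt\beta,\,2e^{-h/3}\}$. If $q\ge1$ the claim is trivial. Otherwise choose $u$ with $F_1(u)=q$. A block contains $2h$ intervals of length $\ell$ separated by gaps of length $\ell$, so $q\le(1-p)^{2h}+2h\beta$. It follows that $e^{-2hp}\ge q/2\ge e^{-h/3}$, that is, $2p\le1/3$. Consequently,

$$\varepsilon\le n\big\{18.5\,h\sqrt\beta+e^{-h/3}\big\}.$$

The vector in (1.1) equals $(V_t)_t$ unless some $M_t\le u$, which has probability at most $nq$. Adding the two errors gives (1.1).

(c) Use the labels $\pi_t(z)=\Gamma(s(z))$, which is permitted because $M_t\vee x$ is a function of $(x,\mathcal E_x)$. The total intensity at risk above $x$ is $\Gamma(x)$, and $\Gamma$ is continuous. Hence $\nu$ is Lebesgue measure on $[0,\Gamma(u)]$. Take $\mu$ to be Lebesgue measure on $[0,\infty)$. If $Z_K>u$, the first $K$ points of $N+N'$ are $\Gamma(Z_1),\dots,\Gamma(Z_K)$. ∎

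**Proof of Proposition 3.4.** Let $T_v$, $v\in\mathbb Z$, be IID nonnegative integers with $\mathbb P(T_v\ge j)=cj^{-a-1}$ for $j\ge1$. Call $t$ *off* if $v\le t<v+T_v$ for some $v$. Let $X_t$ be an independent uniform variable on $(0,1)$, minus one if $t$ is off.

The observations from time $\ell$ onwards agree with a version independent of those up to time $0$, unless $v+T_v>\ell$ for some $v\le0$. Thus $\beta(\ell)\le2c\ell^{-a}/a$. Choose $c$ so small that $\beta(1)\le1/128$ and $\mathbb P(t\text{ is off})\le1/2$. Then $u>0$, and Lemma B.1 gives $\Lambda_1(u)\ge1/(24r)$.

Let $k=\lceil48r\log n\rceil$. Among $n$ IID uniform variables, $k$ consecutive values are at most $H_1(u)$ with probability at most $nH_1(u)^k\le1/n$. On the other hand, $(k+r)^{a+1}=o(n)$. So, with probability tending to one, $T_v\ge k+r$ for some $v\in[1,n/2]$. In that case $k$ consecutive sites have $M_t\le0$, and hence $V_t\le H_1(u)$. ∎

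**Proof of Theorem 3.5.** We bound each summand in (A.1) separately. Fix $t$, and tile $\mathbb Z^D$ by cubes $I_j$, $j\in\mathbb Z^D$, of side $\ell$ with $t\in I_0$. The cubes with $|j|_\infty\le h$ lie in $W_t$. As in Step 1, the summand is

$$\mathbb E\Big[AB\prod_{0<|j|_\infty\le h}(1-C_j)\Big],$$

where $\tau=t$ and $A$ now includes the indicator that $t$ is the first maximizer in $I_0$. Two cubes are adjacent if their indices have sup-distance one.

Start with the cluster $\{I_0\}$. Repeatedly choose, in a fixed order, a cube adjacent to the cluster whose factor has not yet been expanded. Split that factor into the term $1$, in which the cube becomes a hole, and the term $-C_j$, in which it joins the cluster. Stop when all neighbours of the cluster are holes, or when $h$ cubes have joined. Only cubes with $|j|_\infty\le h$ are reached, and every branch has at most $3^Dh$ steps. There are thus at most $\kappa^h$ terms, where $\kappa=2^{3^D}$.

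In a term of the first kind, the cluster is at distance more than $\ell$ from all other observations involved. Exchanging the copies outside the cluster, as in Step 3, bounds its expectation by $8\beta(\ell)/q$.

In a term of the second kind, at least $h/2^D$ of the added cubes have indices in the same class modulo $2$, and these cubes are pairwise non-adjacent. If $2p\le1$, its expectation is at most $(2/q)\{(2p)^{h/2^D}+2h\beta(\ell)\}$ in absolute value.

Put $p_D=\frac12(2\kappa)^{-2^D}$. The summand is then bounded by $q^{-1}\{2^{1-h}+(4h+8)\kappa^h\beta(\ell)\}$. A given site is a peak tied with another peak with probability at most $\beta(\ell)$. The proofs of Theorem 3.2 and Corollary 3.3(a),(c) now apply unchanged, with $C_D=14\kappa$. ∎

**Proof of Theorem 4.1.** For a site $t$ and a value $z$, compute the rank $j$ and the new date $v$ at level $s(z)$. Assign the label $(v,z)$ if $j\le m'$, and discard the pair otherwise. This is a labelling rule. At each level, the sites at risk on a given calendar day receive the ranks $1,2,\dots$ once each, and by periodicity they all have the same intensity. Hence

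$$\nu\le\mu:=\sum_{v\le n'}\delta_v\otimes\lambda_v|_{\{s>u\}}.$$

Moreover,

$$\text{if there is no shortage at }x\ge u,\text{ then }\mu-\nu\text{ vanishes on }\{s\ge x\}. \tag{A.4}$$

In particular, $N'=0$ if there is no shortage at $u$, and Theorem 3.2 gives the first claim. The highest score of $\Pi_\mu$ at date $v$ has distribution function $H_v$ above $u$, independently over $v$. ∎

**Proof of Theorem 4.2.** We indicate the radius by a superscript and omit the site index.

*Construction of $Q$.* For $j\ge2$, let $u_j$ be the smallest solution of $F^{(2^j)}(x)=3/4$. The $u_j$ are nondecreasing. Since $\beta(\ell)\to0$, they tend to the upper endpoint of the law of $\xi_1$. Define $\lambda=\lambda^{(2^j)}$ on $\{u_j<s\le u_{j+1}\}$. This measure is at most $4/3$ times the law of $X_1$.

Put $\tilde H(x)=e^{-\lambda(s>x)}$ for $x\ge u_2$, and $Q(dz)=\tilde H(s(z))\lambda(dz)$ on $\{s>u_2\}$. Distribute the remaining mass over $\{s\le u_2\}$ in proportion to the law of $X_1$. Above $u_2$, the highest point of $\Pi_\lambda$ has law $Q$.

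Choose $u$ with $F^{(L)}(u)=1-\eta$, and $j$ with $2^j\le L<2^{j+1}$. Then $u\ge u_j$. On $\{u_i<s\le u_{i+1}\}$ with $i\ge j$, the difference $\lambda-\lambda^{(2^j)}$ is the sum of $\lambda^{(2^{k+1})}-\lambda^{(2^k)}$ over $j\le k<i$. Lemma B.2 therefore gives

$$
|\lambda^{(L)}-\lambda|(s>u)\le192\,\omega(2^j)+\sum_{k\ge j}192\,\omega(2^k)\le384\,\bar\omega(L). \tag{A.5}
$$

*Parts (a) and (b).* Put $y=\eta n/r$, and note that $\beta(r)\le r\omega(L)$. If $n<r$ or $\beta(r)>\eta/32$, then $n\omega(L)+e^{-cy}$ is bounded below by a universal constant, and the claims are trivial for large $C$. So assume $n\ge r$ and $\beta(r)\le\eta/32$.

By Theorem 4.1, (2.2) and Lemma B.3, the kept peaks above $u$ are within $201n\omega(L)+3e^{-y/20}$ of a Poisson process with intensity $\lambda^{(L)}$ at each date. By (A.5), replacing $\lambda^{(L)}$ by $\lambda$ costs at most $384n\bar\omega(L)$. Taking the highest point at each date, we can couple $Y$ and $\tilde Y$ so that their entries above $u$ agree, outside an event whose probability is at most the sum of these errors.

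It remains to check that the two statistics depend only on these entries. We do so under the intensity $\lambda^{(L)}$. By Lemma B.1, each date carries a point with probability at least $1-e^{-\eta/(6r)}\ge\eta/(7r)$. As $n'\ge n/3$, the number of such dates is binomial with mean at least $y/21$. By Chernoff's bound, it is smaller than $y/50$ with probability at most $e^{-y/168}$. This proves (a). The probability that some $w$ consecutive dates carry no point is at most $ne^{-\eta w/(6r)}$, which proves (b).

*Part (c).* By a diagonal argument, choose $L=o(k)$ with $L\ge4$ and $k\bar\omega(L)\to0$. Put $\eta=\sqrt{L/k}$. Proposition 2.4(a) with $n=k$, together with (A.5), bounds the difference in (c) by $O(k\bar\omega(L)+\eta)$, uniformly in $x\ge u$. Since $\beta(r)\le r\omega(L)=o(\eta)$, Lemma B.1 gives $k\Lambda^{(L)}(u)\ge k\eta/(6r)\to\infty$. Both distribution functions therefore tend to zero at $u$, and hence uniformly below $u$. ∎

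**Proof of Theorem 5.1.** (a) Use the labelling rule from the proof of Theorem 4.1, and couple $N+N'$ maximally with $\Pi_\mu$. The map $x\mapsto m'\Lambda(x)$ sends the scores of $\Pi_\mu$ to a unit Poisson process on $[0,m'\Lambda(u)]$. Extend it to $[0,\infty)$, and call its points $\Gamma_i$. Outside an event of probability at most $\varepsilon'$, the coupling succeeds and $\Pi_\mu$ has at least $K$ points.

Work on this good event, and suppose that the procedure does not abstain. If $Z_K^\circ\le u$, there would be no shortage at $u$. Then $N'=0$ and $\Pi_\mu$ would have fewer than $K$ points, a contradiction. So $Z_K^\circ>u$. By (A.4), all points of $N'$ lie below $Z_K^\circ$, and (5.1) follows.

If there is no shortage at $u$, then on the good event at least $K$ kept peaks exceed $u$, and the procedure does not abstain.

(b) Under (5.1), the inequalities $\Gamma_i<m'c_T<\Gamma_j$ imply $Z_j^\circ<\mathrm{RL}(T)<Z_i^\circ$.

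(c) Put $E=\sum_{i<K}\log(\Gamma_K/\Gamma_i)$. This variable is independent of $\Gamma_K$ and distributed as $\Gamma_{K-1}$, so we may take $\Gamma'_{K-1}=E$ in the definition of $R$. Under (5.1),

$$\log\{\mathrm{RL}(T)/Z_K^\circ\}=\gamma'\log\{\Gamma_K/(m'c_T)\},\qquad \hat\gamma=\gamma''E/(K-1),$$

with random $\gamma',\gamma''\in[\gamma_-,\gamma_+]$. The interval thus covers exactly when $(\gamma'/\gamma'')R\in[w_-,w_+]$.

If it fails to cover while $R\in[w_-,w_+]$, then $\log|R|$ lies in one of two fixed intervals of length $\log(\gamma_+/\gamma_-)$. Given $\Gamma_K$, the variable $\log|R|$ is a constant minus $\log E$. With $k=K-1$, the density of $\log E$ is at most $k^ke^{-k}/(k-1)!\le\sqrt{k/(2\pi)}$. The extra probability of non-coverage is therefore at most $\sqrt K\log(\gamma_+/\gamma_-)$. ∎

**Proof of Theorem 5.2.** Each $P_i(\theta)$ is the mean of a nonincreasing function of $c_y$ under weights proportional to $e^{\theta c_y}$. It is therefore nonincreasing in $\theta$, and $\mathrm{CI}$ is an interval.

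Attach an independent uniform mark to each $X_t$, to serve as $U_i$ if $t$ is the $i$-th highest peak. This does not change $\varepsilon$, and it multiplies $\lambda_t$ by the uniform law. Give a marked value $x$ at site $t$ the label $(\Gamma(x),P)$. Here $P$ is computed like $P_i(\vartheta)$, from the year of $t$, the mark, and the years at risk on that calendar day at level $x$.

By (5.2), for a fixed level and calendar day, the intensity at risk is distributed over these years in proportion to $e^{\vartheta c_y}$. Under this distribution, $P$ is a randomized probability integral transform, and hence uniform. So $\nu$ is Lebesgue measure on $[0,\Gamma(u)]\times[0,1]$.

By Theorem 3.2, $N+N'$ is within $\varepsilon$ of a unit Poisson process on $[0,\infty)\times[0,1]$. The second coordinates of the first $K$ points of that process are IID uniform. If the two processes coincide and $Z_K>u$, these coordinates are $P_1(\vartheta),\dots,P_K(\vartheta)$. Thus $S(\vartheta)$ is within $\varepsilon+\mathbb P(Z_K\le u)$ of a standard normal variable in total variation. ∎

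## B Auxiliary results

In this section the series is stationary, Condition 2.1 holds, and $\eta=\mathbb P(M_1>u)\in(0,1/4]$.

**Lemma B.1.** *If $\beta(r)\le\eta/32$, then $\Lambda_1(u)\ge\eta/(6r)$.*

*Proof.* Take five consecutive intervals $J_{-2},\dots,J_2$ of length $r$. The event

$$\{M(J_{-2})\le u,\ M(J_0)>u,\ M(J_2)\le u\}$$

has probability at least $\eta(1-\eta)^2-2\beta(r)\ge\eta/2$. On this event, the first maximizer in $J_{-1}\cup J_0\cup J_1$ is a peak above $u$. Hence $\eta/2\le3r\,\mathbb P(\Delta_1=1,\xi_1>u)\le3r\Lambda_1(u)$. ∎

**Lemma B.2.** *For $3\le L\le L'\le2L$, we have $|\lambda^{(L')}-\lambda^{(L)}|(s>u)\le192\,\omega(L)$.*

*Proof.* A block of radius $L'$ is covered by two blocks of radius $L$, so $F^{(L')}(u)\ge1/2$. Let $\sigma(z)\in\{-1,1\}$ be the sign in a Hahn decomposition of $\lambda^{(L')}-\lambda^{(L)}$.

Apply Proposition 3.1 with radius $L$ and $n=\ell$. Take $g_t(z,O_t)$ to be $\sigma(z)/\{2F^{(L')}(s(z))\}$, multiplied by the indicator that the scores in $[t-L',t-L)$ are below $s(z)$ and those in $(t+L,t+L']$ are at most $s(z)$. The two expectations equal

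$$\frac\ell2\int_{s>u}\sigma\,d\lambda^{(L')}\qquad\text{and}\qquad\frac\ell2\int_{s>u}\sigma\,d\lambda^{(L)}.$$

Their difference is at most $\frac43\{72h^2\beta(\ell)+2^{-h}\}$. Minimizing over $h$ and $\ell$ gives the claim. ∎

**Lemma B.3.** *With $y=\eta n/r$, the probability that more than $2\eta n$ sites have $M_t>u$ is at most $3e^{-y/20}+n\omega(L)$.*

*Proof.* Split the sites into intervals of length $r$, the last one possibly shorter. Let $S_i\in[0,1]$ be the number of sites in the $i$-th interval with $M_t>u$, divided by $r$. Then $\sum_i\mathbb ES_i=y$.

The variables $S_i$ and $S_{i+3}$ depend on observations more than $r$ apart. Within each residue class of $i$ modulo $3$, we may therefore treat the $S_i$ as independent, at a total cost of at most $(n/r)\beta(r)\le n\omega(L)$. If $\sum_iS_i>2y$, the sum over some class exceeds its mean by more than $y/3$. By Bernstein's inequality, this has probability at most $e^{-y/20}$ for each class. ∎

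## References

Amărioarei, A. (2012). Approximation for the distribution of extremes of one dependent stationary sequences of random variables. arXiv:1211.5456.

Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Probab.* 17, 9–25.

Barbour, A. D., Novak, S. Y. and Xia, A. (2002). Compound Poisson approximation for the distribution of extremes. *Adv. Appl. Probab.* 34, 223–240.

Berbee, H. (1979). *Random Walks with Stationary Increments and Renewal Theory*. Mathematisch Centrum, Amsterdam.

Brown, T. C. (1983). Some Poisson approximations using compensators. *Ann. Probab.* 11, 726–744.

Brown, T. C. and Nair, M. G. (1988). A simple proof of the multivariate random time change theorem for point processes. *J. Appl. Probab.* 25, 210–214.

Bücher, A. and Segers, J. (2018). Inference for heavy tailed stationary time series based on sliding blocks. *Electron. J. Stat.* 12, 1098–1125.

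Bücher, A. and Staud, T. (2026). Bootstrapping estimators based on the block maxima method. *J. R. Stat. Soc. B* 88, 611–636. arXiv:2409.05529.

Bücher, A. and Zanger, L. (2023). On the disjoint and sliding block maxima method for piecewise stationary time series. *Ann. Statist.* 51, 573–598.

Carl, D. L., Padoan, S. A. and Rizzelli, S. (2025). Asymptotic theory for the likelihood-based block maxima method in time series. arXiv:2506.17448.

Cox, D. R. (1972). Regression models and life-tables. *J. R. Stat. Soc. B* 34, 187–220.

Davison, A. C. and Smith, R. L. (1990). Models for exceedances over high thresholds. *J. R. Stat. Soc. B* 52, 393–442.

de Haan, L. and Zhou, C. (2024). Bootstrapping extreme value estimators. *J. Amer. Statist. Assoc.* 119, 382–393.

Dombry, C. and Ferreira, A. (2019). Maximum likelihood estimators based on the block maxima method. *Bernoulli* 25, 1690–1723.

Doukhan, P., Jakubowski, A. and Lang, G. (2015). Phantom distribution functions for some stationary sequences. *Extremes* 18, 697–725.

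Einmahl, J. H. J., de Haan, L. and Zhou, C. (2016). Statistics of heteroscedastic extremes. *J. R. Stat. Soc. B* 78, 31–51.

Ginibre, J. (1970). General formulation of Griffiths' inequalities. *Comm. Math. Phys.* 16, 310–328.

Haiman, G. (1987). Étude des extrêmes d'une suite stationnaire $m$-dépendante avec une application relative aux accroissements du processus de Wiener. *Ann. Inst. H. Poincaré Probab. Statist.* 23, 425–458.

Haiman, G. (1999). First passage time for some stationary processes. *Stochastic Process. Appl.* 80, 231–248.

Hsing, T., Hüsler, J. and Leadbetter, M. R. (1988). On the exceedance point process for a stationary sequence. *Probab. Theory Related Fields* 78, 97–112.

Kabanov, Yu. M., Liptser, R. Sh. and Shiryaev, A. N. (1983). Weak and strong convergence of the distributions of counting processes. *Theory Probab. Appl.* 28, 303–336.

Mecke, J. (1967). Stationäre zufällige Maße auf lokalkompakten Abelschen Gruppen. *Z. Wahrsch. Verw. Gebiete* 9, 36–58.

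Müller, U. K. and Wang, Y. (2017). Fixed-$k$ asymptotic inference about tail properties. *J. Amer. Statist. Assoc.* 112, 1334–1343.

O'Brien, G. L. (1987). Extreme values for stationary and Markov sequences. *Ann. Probab.* 15, 281–291.

Rényi, A. (1953). On the theory of order statistics. *Acta Math. Acad. Sci. Hungar.* 4, 191–231.

Rootzén, H. (1988). Maxima and exceedances of stationary Markov chains. *Adv. Appl. Probab.* 20, 371–390.

Süveges, M. and Davison, A. C. (2010). Model misspecification in peaks over threshold analysis. *Ann. Appl. Stat.* 4, 203–221.

Tawn, J. A. (1988). An extreme-value theory model for dependent observations. *J. Hydrol.* 101, 227–250.

Weissman, I. (1978). Estimation of parameters and large quantiles based on the $k$ largest observations. *J. Amer. Statist. Assoc.* 73, 812–815.

Zou, N., Volgushev, S. and Bücher, A. (2021). Multiple block sizes and overlapping blocks for multivariate time series extremes. *Ann. Statist.* 49, 295–320.
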